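# A short proof of the Elias–Valla classification of almost stretched Gorenstein algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elias and Valla classified the Artinian Gorenstein local algebras with Hilbert function $(1,h,2,\dots,2,1,\dots,1)$ whose socle degree $s$ is at least twice the last degree $t$ in which the value 2 occurs. We give a short, self-contained proof. Such an algebra is governed by one relation $y^2=f(x)y+g(x)$. We show that its isomorphism class amounts to a truncation of the Laurent series $g/f^2$, up to reparametrization of $x$. The Elias–Valla list is then the list of normal forms of a series in one variable.

## 1. Introduction

Fix integers $h\ge2$, $t\ge2$ and $s\ge 2t$, and put
$$n=s-t+1,\qquad\text{so that}\quad n\ge t+1 .$$
Let $k$ be an algebraically closed field whose characteristic is $0$ or greater than $s$. An *algebra of type $(s,t)$* is an Artinian Gorenstein local $k$-algebra $(A,\mathfrak m)$ whose Hilbert function $H(j)=\dim_k\mathfrak m^j/\mathfrak m^{j+1}$ satisfies
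$$H(0)=1,\quad H(1)=h,\quad H(j)=2\ \ (2\le j\le t),\quad H(j)=1\ \ (t<j\le s),\quad H(s+1)=0.$$

For $0\le p\le t-1$ and a unit $w\in k[[x_1]]$, let $I_{p,w}\subset R=k[[x_1,\dots,x_h]]$ be the ideal generated by
$$x_ix_j\ \ (i<j,\ (i,j)\neq(1,2)),\qquad x_j^2-x_1^s\ \ (j\ge3),\qquad x_2^2-x_1^{p+1}x_2-wx_1^{n},\qquad x_1^tx_2 .$$
Call $p$ *critical* if $2(p+1)=n$ and $p\le t-2$. There is at most one critical $p$. Elias and Valla call $(s,t)$ *regular* when there is none.

**Theorem 1** (Elias–Valla [EV2, Theorem 4.3], in characteristic 0). *Every algebra of type $(s,t)$ is isomorphic to $R/I$ for exactly one ideal $I$ in the following list, and every ideal in the list occurs:*

- *$I_{p,1}$, where $0\le p\le t-1$ and $p$ is not critical;*
- *$I_{p,c}$ and $I_{p,\,c+x_1^d}$, where $p$ is critical, $c\in k^*$ and $1\le d\le t-p-2$.*

### Previous work

Sally [S] treated the stretched case $H(2)=1$. The proof of Theorem 1 in [EV2] starts from a structure theorem proved in a separate paper [EV1], using generic initial ideals and successive corrections of generators. It reaches the list through six propositions on changes of variables. It then separates the models through seven further statements, mostly about the effect of an arbitrary substitution on the generators.

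Jelisiejew [J, Example 3.29] reproved the case $(1,2,2,2,1,1,1)$ with inverse systems. Casnati–Notari [CN, §3] and Gupta [G, §3] give general results that split off the variables $x_3,\dots,x_h$. The only proof of the full theorem that I know is the original one. Elias and Homs [EH] later returned to the classification problem. I have not been able to consult their paper, so the comparison below is with [EV1, EV2].

### What is new

Put $D=k[[x]]$, and call an element of $D$ of order $1$ a *parameter*. For $f,g\in D$ with $1\le\operatorname{ord}f\le t$ and $\operatorname{ord}g=n$, define
$$A(f,g)=k[[x,y,z_3,\dots,z_h]]\big/\big(x^ty,\ \ y^2-fy-g,\ \ xz_i,\ \ yz_i,\ \ z_iz_j-\delta_{ij}x^s\big).$$
Thus $R/I_{p,w}=A(x^{p+1},wx^n)$. We deduce Theorem 1 from a single criterion, valid for regular and non-regular $(s,t)$ alike.

**Theorem 2.** *Put $q=g/f^2$, $Q=G/F^2$ and $e=t-\operatorname{ord}f$. Then $A(f,g)\cong A(F,G)$ if and only if, for some parameter $\phi$, the quotient $Q(\phi)/q$ is a unit of $D$ congruent to $1$ modulo $x^e$.*

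The proof is simpler than the original in three ways.

1. **The structure theorem comes from two orthogonal splittings.** Section 2 proves it and its converse in full, so nothing is imported from [EV1].
2. **The series $g/f^2$ organizes all changes of variables.** Propositions 2.2–2.7 of [EV2] reduce to extracting a root of this series.
3. **An annihilator controls all isomorphisms.** Every isomorphism respects $J=(0:\mathfrak m^{t+1})$. Section 3 of [EV2] is replaced by the formula $e=\dim_k (J^2+\mathfrak m^{t+1})/\mathfrak m^{t+1}$. In the critical case, $J$ leads directly to the comparison of two coefficients that ends the proof of [EV2, Theorem 4.2], without the inductions and monomial estimates that precede it there.

That last comparison and the elementary rescalings of variables are due to Elias and Valla. The use of annihilators of powers of $\mathfrak m$ is familiar from Iarrobino's work [I]. The existence of $x$ with $x\mathfrak m=\mathfrak m^2$ is known [G, Lemma 3.1], and we include a proof.

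We use two standard consequences of the hypothesis on $k$.

- *Polarization.* For $1\le j\le s$, the ideal $\mathfrak m^j$ is spanned over $k$ by $j$-th powers of elements of $\mathfrak m$.
- *Roots.* For $0<|j|\le s$, every unit of $D$ is a $j$-th power, by Hensel's lemma. Hence every Laurent series of order $j$ is the $j$-th power of a parameter.

Elements of $D$ and their images in a $D$-algebra are denoted by the same symbols.

## 2. The algebras of type $(s,t)$ are the $A(f,g)$

**Lemma 3.** *The algebra $A=A(f,g)$ has type $(s,t)$. As a $D$-module,*
$$A=D/(x^{s+1})\ \oplus\ \big(D/(x^t)\big)\,y\ \oplus\ Z,\qquad Z=\bigoplus_{i=3}^h kz_i,\tag{1}$$
*and*
$$\mathfrak m^j=Dx^j\oplus Dx^{j-1}y\qquad(j\ge2).\tag{2}$$

*Proof.* The ring $k[[x,y]]/(y^2-fy-g)$ is free over $D$ with basis $1,y$. Its ideal $(x^ty)$ is spanned over $D$ by $x^ty$ and $x^ty^2=fx^ty+x^tg$, so it equals $Dx^{s+1}\oplus Dx^ty$. The quotient $C$ by this ideal is therefore the sum of the first two terms of (1).

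The remaining relations define a multiplication on $C\oplus Z$. It is associative: since $x$, $y$ and $Z$ kill $x^s$, any product of three elements of $(x,y)C\cup Z$ with a factor in $Z$ vanishes, however it is bracketed. This proves (1).

The relations give $\mathfrak m^2=x\mathfrak m$, so $\mathfrak m^j=x^{j-1}\mathfrak m$. This gives (2) and the Hilbert function.

An element of the socle is killed by $x$, so it has the form $\alpha x^s+\beta x^{t-1}y+\sum\gamma_iz_i$ with coefficients in $k$. Its products with $y$ and $z_i$ are $\beta x^{t-1}g$ and $\gamma_ix^s$. Since $x^{t-1}g$ has order $s$, we get $\beta=\gamma_i=0$. So the socle is $kx^s$, and $A$ is Gorenstein. ∎

**Lemma 4.** *Every algebra $A$ of type $(s,t)$ is isomorphic to some $A(f,g)$.*

*Proof.* **Choice of $x$.** We want $x\in\mathfrak m$ with $x^s\ne0$ and $x\mathfrak m=\mathfrak m^2$. Both conditions are Zariski open in the vector space $\mathfrak m$, so it suffices to satisfy each separately. Polarization gives the first. It also gives $a,b\in\mathfrak m$ whose squares form a basis of $\mathfrak m^2/\mathfrak m^3$. If $ab\in\mathfrak m^3$, take $x=a+b$. Otherwise $ab$ is linearly independent modulo $\mathfrak m^3$ from one of the two squares, say $a^2$, and we take $x=a$. In both cases $x\mathfrak m=\mathfrak m^2$ by Nakayama's lemma.

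**First splitting.** Now $A$ is a $D$-algebra with socle $kx^s$. Choose a linear form $\lambda:A\to k$ with $\lambda(x^s)=1$, and give $A$ the symmetric bilinear form $\lambda(ab)$. The orthogonal complement of a $D$-submodule is again a $D$-submodule.

The form is nondegenerate on $A$ and on the subalgebra $B=D\cdot 1\cong D/(x^{s+1})$, because every nonzero ideal of either ring contains $x^s$. Hence $A=B\oplus M$ with $M=B^\perp$. As $M\perp x^s$, we have $M\subset\mathfrak m$. Therefore
$$\mathfrak m^{i+1}=x^i\mathfrak m=x^{i+1}B\oplus x^iM,$$
and the Hilbert function gives
$$\dim x^iM=t-i\qquad(1\le i\le t).$$

**Second splitting.** Since $x^{t-1}M\neq0$, the symmetric form $\lambda(x^{t-1}ab)$ on $M$ is not zero. Choose $y\in M$ with $\lambda(x^{t-1}y^2)\ne0$. As $x^tM=0$, we have $Dy\cong D/(x^t)$. Every nonzero submodule of $Dy$ contains $x^{t-1}y$, so $\lambda(ab)$ is nondegenerate on $Dy$. Thus
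$$A=C\oplus Z,\qquad C=B\oplus Dy,\qquad Z=C^\perp\subset\mathfrak m,\qquad\dim Z=h-2.$$

**The relations.** We have $xM=Dxy$, since both have dimension $t-1$. Hence $\mathfrak m^2=x^2B\oplus Dxy\subset C$. So $C$ is a subalgebra, and its orthogonal complement $Z$ is a $C$-module. It follows that
$$xZ+yZ\subset Z\cap\mathfrak m^2=0.$$
Also $\mathfrak mZ^2\subset\mathfrak m^2Z=x\mathfrak mZ=0$, so $Z^2\subset kx^s$. An orthonormal basis $z_3,\dots,z_h$ of $Z$ therefore satisfies $z_iz_j=\delta_{ij}x^s$.

Finally, $y^2\in\mathfrak m^2$ gives $y^2=fy+g$ with $f\in xD$ and $g\in D$. Since $x^ty=0$, we may replace $f$ by $x^t$ if $\operatorname{ord}f>t$. In $A$ we have $x^{t-1}g=x^{t-1}y^2\ne0$ and $x^tg=0$, so $\operatorname{ord}g=n$. We obtain a surjection $A(f,g)\to A$, and the two algebras have the same dimension by Lemma 3. ∎

## 3. Proof of Theorem 2

### Sufficiency

We use three moves.

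**(i)** For a unit $v\in D$, the substitution $y\mapsto y/v$ gives $A(f,g)\cong A(vf,v^2g)$. If $q=Q$, then $v=F/f$ satisfies $v^2=G/g$ and is therefore a unit. So the isomorphism class of $A(f,g)$ depends only on $q$.

**(ii)** For a parameter $\phi$, choose $\tau\in D$ with $\tau^2=(\phi/x)^s$. The substitution $x\mapsto\phi$, $z_i\mapsto\tau z_i$ gives $A(F,G)\cong A(F(\phi),G(\phi))$. This replaces $Q$ by $Q(\phi)$.

**(iii)** If $v$ is a unit with $v\equiv1\pmod{x^e}$, then $(v-1)fy\in(x^ty)$, so $A(f,g)=A(vf,g)$. This replaces $q$ by $v^{-2}q$. Every unit congruent to $1$ modulo $x^e$ equals $v^{-2}$ for such a $v$.

Together these prove sufficiency.

### Necessity

Let $A=A(f,g)$ and $\ell=\operatorname{ord}f=t-e$, and suppose that $A(F,G)\cong A$. By (1) and (2) we have $\mathfrak m^{t+1}=Dx^{t+1}$, and so
$$J:=(0:\mathfrak m^{t+1})=Dx^{n-1}\oplus Dy\oplus Z.\tag{3}$$

**Step 1: the order of $q$.** Since $n\ge t+1$, the ideal $\mathfrak m^{t+1}$ contains $x^{n-1}J$, $ZJ$ and $g$. Hence $J^2+\mathfrak m^{t+1}=Dfy\oplus\mathfrak m^{t+1}$, and
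$$e=\dim_k\,(J^2+\mathfrak m^{t+1})/\mathfrak m^{t+1}.\tag{4}$$
The right side is an isomorphism invariant. So $\operatorname{ord}F=\ell$, and $q$ and $Q$ have the same order $\nu=n-2\ell$. Note that $|\nu|\le s$.

If $e=0$ or $\nu\neq0$, equality of the orders already implies the condition in Theorem 2. For $e=0$, take $\phi=x$. For $\nu\ne0$, write $q=\alpha^\nu$ and $Q=\beta^\nu$ with parameters $\alpha,\beta$, and define $\phi$ by $\beta(\phi)=\alpha$. Then $Q(\phi)=q$.

**Step 2: the critical case $n=2\ell$, $e\ge1$.** The inequality $n\ge t+1$ now reads
$$\ell-1\ge e.\tag{5}$$
Put $b=x^\ell$. By (i) we may assume $f=F=b$. The series $q$ and $Q$ are units, and
$$y^2=by+qb^2 .$$

Let $X,Y\in A$ be the images of $x,y\in A(F,G)$. Formula (3) holds in both algebras. Hence $Y\in J$, and $X$ generates the maximal ideal of $A/J=D/(x^{2\ell-1})$. Thus $X\equiv\phi\pmod J$ for some parameter $\phi$. Since $J$ kills $X^{2\ell}\in\mathfrak m^{t+1}$, the relation $Y^2=X^\ell Y+Q(X)X^{2\ell}$ can be written
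$$Y^2=X^\ell Y+Q(\phi)X^{2\ell}.\tag{6}$$

Put
$$L=Db+Dy+Z,\qquad K=x^eL+Z\subset L.$$
By (5), $K$ contains $x^{\ell-1}b=x^{n-1}$ and $x^{\ell-1}y$. So (3) and (2) give $J\subset Dy+K$ and $\mathfrak m^\ell\subset Db+K$. We can therefore write
$$Y\in vy+K,\qquad X^\ell\in ub+K\qquad(u,v\in D).$$
In $A/(J+K)=D/(x^t)$ we have $\phi^\ell=ux^\ell$. As $\ell<t$, it follows that $u$ is a unit.

The error terms are controlled by the inclusion
$$KL\subset Dx^eb^2.$$
This holds because $x^eby=x^ty=0$, $x^ey^2=qx^eb^2$, and $ZL\subset kx^s$ with $x^s=x^{t-1}b^2$. So, modulo $Dx^eb^2$, equation (6) becomes
$$0\equiv v^2y^2-uv\,by-u^2Q(\phi)\,b^2=v(v-u)\,by+\big(v^2q-u^2Q(\phi)\big)\,b^2 .$$
The elements $by$ and $b^2$ lie in different summands of (1). Their annihilators in $D$ are $(x^e)$ and $(x^t)\subset(x^e)$ respectively. Hence
$$v(v-u)\equiv0,\qquad v^2q\equiv u^2Q(\phi)\pmod{x^e}.$$
The second congruence shows that $v$ is a unit. The first then gives $v\equiv u$, and therefore $q\equiv Q(\phi)\pmod{x^e}$. ∎

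## 4. Proof of Theorem 1

By Lemmas 3 and 4 and move (i), the algebras of type $(s,t)$ are, up to isomorphism, exactly the algebras $R/I_{p,w}=A(x^{p+1},wx^n)$ with $0\le p\le t-1$ and $w$ a unit of $D$. For these,
$$q=wx^{\nu},\qquad\nu=n-2(p+1),\qquad e=t-p-1.$$
By (4), the algebra determines $p$.

Suppose $p$ is not critical. Then $e=0$ or $\nu\ne0$. As shown at the end of Step 1, the condition of Theorem 2 then holds for any two choices of $w$. So there is exactly one class, that of $I_{p,1}$.

Suppose $p$ is critical. Then $q=w$ and $e\ge1$. By Theorem 2, the classes correspond to the units $w$ of $D/(x^e)$ up to reparametrization. A reparametrization preserves
$$c=w(0)\in k^*\qquad\text{and}\qquad d=\min\{\operatorname{ord}(w-c),\,e\}.$$
These two invariants also determine the class. If $d=e$, then $w\equiv c\pmod{x^e}$. If $d<e$, then $w=c+\phi^d$ for a parameter $\phi$, so $w$ is equivalent to $c+x^d$. The classes are therefore represented, each exactly once, by $I_{p,c}$ and $I_{p,\,c+x_1^d}$ with $c\in k^*$ and $1\le d\le e-1=t-p-2$. ∎

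## References

Statement numbers refer to the arXiv versions.

[CN] G. Casnati and R. Notari, *A structure theorem for 2-stretched Gorenstein algebras*, arXiv:1312.2191.

[EH] J. Elias and R. Homs, *On the analytic type of Artin algebras*, Comm. Algebra 44 (2016).

[EV1] J. Elias and G. Valla, *Structure theorems for certain Gorenstein ideals*, Michigan Math. J. 57 (2008), 269–292; arXiv:0709.3182.

[EV2] J. Elias and G. Valla, *Isomorphism classes of certain Artinian Gorenstein algebras*, arXiv:0802.0841.

[G] A. Gupta, *A criterion for modules over Gorenstein local rings to have rational Poincaré series*, arXiv:2603.03858.

[I] A. Iarrobino, *Associated graded algebra of a Gorenstein Artin algebra*, Mem. Amer. Math. Soc. 107 (1994), no. 514.

[J] J. Jelisiejew, *Classifying local Artinian Gorenstein algebras*, arXiv:1511.08007.

[S] J. D. Sally, *Stretched Gorenstein rings*, J. London Math. Soc. (2) 20 (1979), 19–26.
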